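\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\setlist{leftmargin=*,itemsep=0.25em,topsep=0.4em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}\par\nopagebreak}

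\title{A Direct Proof of Finite Holonomy for $p$-Closed Foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Liu proved that a corank one foliation which is $p$-closed for almost all primes has finite holonomy along the regular part of each invariant prime divisor. We give a short proof of this theorem which quotes no case of the Grothendieck--Katz conjecture and no algebraicity criterion. We expand the flow of one vector field in the transverse variable, and show by Jacobi inversion and the pigeonhole principle that, after specialisation to a number field, every coefficient is an algebraic function.
\end{abstract}

\tableofcontents

\section{Introduction}

Holonomy is the basic obstruction to finding a first integral near a leaf of a foliation. In corank one, a nonconstant holomorphic first integral near a leaf forces the holonomy group of that leaf to be finite. Conversely, finite holonomy is often the starting point for constructing first integrals. An arithmetic source of finiteness is suggested by the following open problem.

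\begin{conjecture}[Ekedahl--Shepherd-Barron--Taylor \cite{EST99}]
On a normal complex variety, the algebraically integrable foliations are exactly those which are $p$-closed for almost all primes.
\end{conjecture}

Its linear counterpart is the Grothendieck--Katz conjecture, whose solvable case is due to Chudnovsky--Chudnovsky, Andr\'e and Bost \cite{CC85,And04,Bos01}. Further cases of the conjecture for corank one foliations are obtained in \cite{Liu26b}. The purpose of this paper is to give a simpler proof of the main theorem of \cite{Liu26a}.

\begin{maintheorem}[Liu]\label{thmA}
Let $\FF$ be a corank one foliation on a smooth complex variety $X$, and assume that $\FF$ is $p$-closed for almost all primes. If $D\subset X$ is an $\FF$-invariant prime divisor, then the holonomy group of
\[
D^\circ:=D_{\mathrm{reg}}\setminus\Sing(\FF)
\]
is finite.
\end{maintheorem}

Here $D^\circ$ is connected, being a dense Zariski open subset of $D$. Among the consequences drawn in \cite{Liu26a} is the following statement, which goes back to \cite[Proposition~2.5]{EST99}.

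\begin{corollary}\label{compact}
If, in addition, $X$ is projective, the existence of one compact leaf implies that $\FF$ is algebraically integrable.
\end{corollary}

Liu's proof trivialises the Bott connection on a finite \'etale cover, using the rank-one Grothendieck--Katz theorem \cite{CC85,Kat82}. It then lifts a horizontal section through all infinitesimal neighbourhoods of the cover. Each obstruction is interpreted as a principal $\mathbb G_a$-connection and is removed by Andr\'e's theorem on extensions of isotrivial connections \cite{And04}. Both quoted theorems rest on transcendence methods, and both are needed over finitely generated fields.

The proof below uses no connections, covers or infinitesimal neighbourhoods, and it includes the Diophantine argument in full. Beyond basic algebraic geometry and complex analysis, it relies on the four classical theorems in Section~\ref{classical}, none of which concerns reduction modulo $p$.

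We now outline the argument. Along a suitable curve in $D^\circ$, the holonomy is computed by a single equation $dy/dx=\sum_{j\ge1}a_j(x)y^j$ with algebraic coefficients $a_j$. Write the solution with initial value $t$ as $\sum_{k\ge1}\varphi_k(x)t^k$. Taylor's formula and $p$-closedness bound the denominators of every $\varphi_k$. Moreover, $\varphi_1'/\varphi_1=a_1$, and $(\varphi_k/\varphi_1)'$ is algebraic as soon as $\varphi_1,\dots,\varphi_{k-1}$ are. Over a number field, one criterion (Proposition~\ref{criterion}) then shows inductively that all the $\varphi_k$ are algebraic. Each Taylor coefficient of the holonomy therefore takes finitely many values, which gives finiteness. The passage from number fields to $\CC$ follows from the open mapping theorem.

Proposition~\ref{criterion} is not a new statement. It is a power series form, for curves over number fields, of the theorems of Chudnovsky--Chudnovsky \cite{CC85} and Andr\'e \cite{And89} on logarithmic and exact differentials; see \cite[\S2]{CL02}. Its proof is a stripped-down version of their method, in which an auxiliary polynomial is estimated on the universal cover of a Jacobian. Uniformising by a commutative algebraic group with no growth condition, and bounding denominators through the Taylor series of a flow, are ideas found in \cite{Bos01}; see also \cite{And04}. The normalised frame in Section~\ref{holonomy} is the one in \cite{Liu26a}, and the restriction to a curve follows \cite{Kat82}. Our contribution is the reduction to the series $\varphi_k$, together with a treatment of the criterion short enough to be given in full.

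\section{Notation and preliminaries}

A power series in $x$ is called \emph{algebraic} if it is algebraic over $\CC(x)$. Such a series converges near $0$. If its coefficients lie in a subfield $K\subset\CC$, then it is algebraic over $K(x)$, by linear algebra.

For a nonzero series $F$ in several variables, $\ord F$ is the least degree of a nonzero term, and we put $\ord 0=\infty$. The \emph{initial term} of $F$ is the lexicographically first nonzero term of degree $\ord F$. The initial term of a product is the product of the initial terms.

\subsection{Foliations and holonomy}

A foliation $\FF$ on a smooth variety $X$ is given by a saturated subsheaf $T_\FF\subset T_X$ closed under the Lie bracket. It is a subbundle outside a closed set $\Sing(\FF)$ of codimension at least two. Let $\FF$ have corank one, let $L$ be a leaf, and let $\Sigma$ be a transverse disc at $q\in L$. Lifting a loop $\gamma$ in $L$ to nearby leaves gives a germ of automorphism $h_\gamma$ of $(\Sigma,q)$, which depends only on the class of $\gamma$ in $\pi_1(L,q)$. These germs form the \emph{holonomy group} of $L$.

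\begin{definition}
The foliation $\FF$ is \emph{$p$-closed for almost all primes} if $(X,\FF)$ has a model over a finitely generated subring $R\subset\CC$ with the following property. For each closed point of a nonempty open subset of $\Spec R$, the tangent sheaf of the reduced foliation is stable under $v\mapsto v^p$, where $p$ is the residue characteristic.
\end{definition}

Stability under $p$-th powers is preserved by field extensions and by restriction to open subsets. We may therefore shrink $X$, adjoin finitely many elements to $R$, and assume that the condition holds at every closed point of $\Spec R$.

\subsection{Four classical theorems}\label{classical}

\begin{theorem}[Zariski--Lefschetz; {\cite[Part~II, \S5.1]{GM88}}]\label{lefschetz}
A smooth connected quasi-projective complex variety $V$ of positive dimension contains a smooth connected algebraic curve $C$ such that $\pi_1(C)\to\pi_1(V)$ is surjective.
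\end{theorem}

\begin{theorem}[Eisenstein; see \cite{DvdP92}]\label{eisenstein}
Let $K$ be a number field and let $b\in K[[x]]$ be algebraic. Then $Mb(Mx)\in\OO_K[[x]]$ for some integer $M\ge1$, and hence for all its multiples.
\end{theorem}

\begin{theorem}[Jacobi inversion, Rosenlicht; {\cite[Chapter~V]{Ser88}}]\label{rosenlicht}
Let $Y$ be a smooth connected projective complex curve of genus $g$, let $\mathfrak m$ be an effective divisor of degree at least two, and let $P\in Y\setminus\operatorname{supp}\mathfrak m$. There are a connected commutative algebraic group $J$ of dimension $n=g+\deg\mathfrak m-1$ and a morphism $\iota:Y\setminus\operatorname{supp}\mathfrak m\to J$ with $\iota(P)=0$ such that:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item the map $(P_1,\dots,P_n)\mapsto\sum_i\iota(P_i)$ induces a birational map $\Sym^nY\dashrightarrow J$;
\item $\iota^*$ identifies the invariant $1$-forms on $J$ with $H^0(Y,\Omega^1_Y(\mathfrak m))$.
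\end{enumerate}
\end{theorem}

\begin{theorem}[Poincar\'e--Cousin; {\cite[\S7.4]{Hor90}}]\label{cousin}
Every meromorphic function on $\CC^n$ is a quotient of two entire functions.
\end{theorem}

\subsection{Series with small denominators}

For $m\ge0$, put
\[
d_m:=\frac{m!}{\prod_p p^{\lfloor m/p\rfloor}}
=\prod_p p^{\lfloor m/p^2\rfloor+\lfloor m/p^3\rfloor+\cdots}.
\]
The second expression shows that $d_ld_m$ divides $d_{l+m}$, and that
\begin{equation}\label{dm}
\log d_m\le m\sum_p\frac{\log p}{p(p-1)}=O(m).
\end{equation}
For a subring $R\subset\CC$, set
\[
\Lambda_n(R):=\Bigl\{\sum_\alpha\frac{c_\alpha}{d_{|\alpha|}}\,x^\alpha\ :\ c_\alpha\in R\Bigr\}
\subset\CC[[x_1,\dots,x_n]].
\]
By the divisibility above, $\Lambda_n(R)$ is a ring. Its elements with constant term $1$ are units, by the geometric series.

\section{An algebraicity criterion}

\begin{proposition}\label{criterion}
Let $K\subset\CC$ be a number field, let $M\ge1$ be an integer, and let $f\in\Lambda_1(\OO_K[1/M])$. Suppose that one of the following holds:
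\begin{enumerate}[label=\textup{(\arabic*)}]
\item $f(0)=0$ and $b:=f'$ is algebraic;
\item $f(0)=1$ and $b:=f'/f$ is algebraic.
\end{enumerate}
Then $f$ is algebraic.
\end{proposition}

We first prove two lemmas, both purely over $\CC$. Let $z:(\CC^n,0)\to(\CC^n,0)$ be a holomorphic germ whose Jacobian determinant is not identically zero. We call a holomorphic germ $u$ \emph{meromorphic in $z$} if $(H\circ z)\,u=G\circ z$ for some entire functions $G$ and $H\ne0$. Note that $H\circ z\neq0$, since the image of $z$ has interior points.

\begin{lemma}\label{inversion}
Let $b\in\CC[[x]]$ be algebraic. There are $n\ge1$ and a germ $z$ as above such that $\sum_{i=1}^n\int_0^{x_i}b\,dx$ is a linear function of $z$, and every symmetric polynomial in $x_1,\dots,x_n$ is meromorphic in $z$.
\end{lemma}

\begin{proof}
Let $Y$ be the smooth projective curve with function field $\CC(x,b)$. The inclusion of this field in $\CC((x))$ defines a point $P\in Y$ at which $x$ is a local coordinate and $b\,dx$ is regular. Apply Theorem~\ref{rosenlicht} with a divisor $\mathfrak m$ which avoids $P$ and bounds the poles of $b\,dx$. Let $\log$ be the local inverse at $0$ of the covering $\exp:\CC^n=\operatorname{Lie}J\to J$, and set
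\[
z(x_1,\dots,x_n):=\sum_{i=1}^n\log\iota(P_i),
\]
where $P_i$ is the point near $P$ with coordinate $x_i$.

The map $Y^n\dashrightarrow J$ is generically \'etale, so the Jacobian determinant of $z$ is not identically zero. The form $b\,dx$ is the pull-back of an invariant form on $J$, which lifts to $d\ell$ for a linear form $\ell$ on $\CC^n$. Hence $\ell\circ z=\sum_i\int_0^{x_i}b\,dx$. Finally, a symmetric polynomial in the $x(P_i)$ is a rational function on $\Sym^nY$, and so on $J$. Its composite with $\exp$ is meromorphic on $\CC^n$, and Theorem~\ref{cousin} applies.
\end{proof}

For $N\ge1$, let $\mathcal P_N$ be the set of polynomials in $\ZZ[U_0,\dots,U_n]$ of total degree at most $N$ whose coefficients have absolute value at most $2^N$. Such a polynomial has at most $2^{N+n+1}$ terms.

\begin{lemma}\label{schwarz}
Let $u=(u_0,\dots,u_n)$ be a tuple of germs meromorphic in $z$. For every $\varepsilon>0$ there is a constant $B_\varepsilon\ge1$ with the following property. If $Q\in\mathcal P_N$ and $Q(u)$ is nonzero of order $m$, then the coefficient $c$ of its initial term satisfies
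\[
|c|\le B_\varepsilon^N\varepsilon^m.
\]
\end{lemma}

\begin{proof}
Let $\Delta$ be the Jacobian determinant of $z$, and put $\mu:=1+\ord\Delta$. We first recall Tougeron's inequality (compare \cite{Izu85}): for every holomorphic germ $G$,
\begin{equation}\label{order}
\ord G\ge\ord(G\circ z)/\mu.
\end{equation}
By the chain rule and Cramer's rule, $\Delta\cdot(\partial_jG)\circ z$ lies in the ideal generated by the first derivatives of $G\circ z$. Thus $\ord((\partial_jG)\circ z)\ge\ord(G\circ z)-\mu$. Iterating, every derivative of $G$ of order less than $\ord(G\circ z)/\mu$ vanishes at $0$. This proves \eqref{order}.

Write $(H\circ z)\,u_j=H_j\circ z$ with a common denominator $H$, and consider the entire function
\[
G:=H^NQ(H_0/H,\dots,H_n/H),\qquad G\circ z=(H\circ z)^NQ(u).
\]
By \eqref{order}, $\ord G\ge m/\mu$. For each $T\ge1$ there is a constant $B(T)$, independent of $N$ and $Q$, such that $|G|\le B(T)^N$ on the ball of radius $T$. The Schwarz lemma on lines through $0$ then gives $|G|\le B(T)^NT^{-m/\mu}$ on the unit ball.

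Fix $\rho>0$ such that $z$ maps the closed polydisc of radius $\rho$ into the unit ball, and let $\eta x^\beta$ be the initial term of $H\circ z$. The initial term of $G\circ z$ has coefficient $\eta^Nc$ and degree $N|\beta|+m$. Cauchy's inequality gives
\[
|\eta|^N|c|\,\rho^{N|\beta|+m}\le B(T)^NT^{-m/\mu}.
\]
It remains to choose $T$ with $T^{-1/\mu}\le\rho\varepsilon$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{criterion}]
\leavevmode
\step{Step 1: Rescale the variable.}
Write $f=\sum f_mx^m$. Replacing $M$ by a multiple, we may assume by Theorem~\ref{eisenstein} that $Mb(Mx)\in\OO_K[[x]]$. Differentiating the equation $f'=b$ or $f'=bf$ repeatedly, we get $m!\,M^mf_m\in\OO_K$. Since $v_p(m!)\le m$, the number $M^{2m}f_m$ is integral at the primes dividing $M$. At all other primes, $d_mf_m$ is integral by hypothesis. After replacing $f(x)$ by $f(M^2x)$, we therefore have $f\in\Lambda_1(\OO_K)$.

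For each embedding $\sigma:K\to\CC$, the series $\sigma(b)$ is algebraic, so $\sigma(f)$ converges near $0$.

\step{Step 2: Bound the order of vanishing.}
Take $n$ and $z$ from Lemma~\ref{inversion}. Let $u_1,\dots,u_n$ be the elementary symmetric polynomials in $x_1,\dots,x_n$, and put
\[
u_0:=\sum_{i=1}^nf(x_i)\quad\text{in case (1)},\qquad
u_0:=\prod_{i=1}^nf(x_i)\quad\text{in case (2)}.
\]
Then $u_0$ is a linear function of $z$ or the exponential of one. So all the $u_j$ are meromorphic in $z$, and they all lie in $\Lambda_n(\OO_K)$. For $Q\in\mathcal P_N$, write
\[
Q(u)=\sum_\alpha\frac{c_\alpha}{d_{|\alpha|}}\,x^\alpha,\qquad c_\alpha\in\OO_K.
\]
The conjugates of the $u_j$ are bounded on a fixed polydisc. By Cauchy's inequality and \eqref{dm}, there is $B\ge1$, independent of $N$ and $Q$, such that
\begin{equation}\label{house}
d_m\le B^m,\qquad|\sigma(c_\alpha)|\le B^{N+|\alpha|}
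\qquad\text{for all }m,\ \alpha,\ \sigma.
\end{equation}

Put $\kappa:=[K:\QQ]$ and $\varepsilon:=1/(2B^\kappa)$. Suppose that $Q(u)\ne0$, with initial term $c_\alpha x^\alpha/d_m$, where $m=|\alpha|$. The norm of $c_\alpha$ is a nonzero integer. We estimate $c_\alpha$ by Lemma~\ref{schwarz} and its other conjugates by \eqref{house}:
\[
1\le B^mB_\varepsilon^N\varepsilon^m\cdot B^{(\kappa-1)(N+m)}
\le(B^\kappa B_\varepsilon)^N\,2^{-m}.
\]
With $\lambda:=\log_2(B^\kappa B_\varepsilon)$, which does not depend on $N$, we conclude that
\begin{equation}\label{gap}
Q\in\mathcal P_N\ \text{ and }\ \ord Q(u)>\lambda N\quad\Longrightarrow\quad Q(u)=0.
\end{equation}

\step{Step 3: Count.}
The number of polynomials in $\mathcal P_N$ with nonnegative coefficients is at least
\[
2^{N\binom{N+n+1}{n+1}}\ge2^{N^{n+2}/(n+1)!}.
\]
To each of them attach the tuple $(c_\alpha)_{|\alpha|\le\lambda N}$, which has $O(N^n)$ entries. Since $\OO_K$ is a lattice in $K\otimes_\QQ\mathbb R$, the bound \eqref{house} leaves $e^{O(N)}$ possibilities for each entry. There are thus at most $e^{O(N^{n+1})}$ tuples, and for large $N$ two of the polynomials have the same tuple. Their difference is a nonzero $Q\in\mathcal P_N$, and $Q(u)=0$ by \eqref{gap}.

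As $u_1,\dots,u_n$ are algebraically independent, $Q(U_0,u_1,\dots,u_n)$ is a nonzero element of $\ZZ[U_0,x_1,\dots,x_n]$ which vanishes at $U_0=u_0$. For $i=n,\dots,2$ in turn, divide this polynomial by the largest possible power of $x_i$ and set $x_i=0$. The result is a nonzero algebraic equation for $u_0(x_1,0,\dots,0)=f(x_1)$.
\end{proof}

\section{Finiteness of holonomy}\label{holonomy}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Put $r:=\dim D$; we may assume that $r\ge1$. By invariance, $T_\FF$ restricts to $T_{D^\circ}$ along $D^\circ$, so $D^\circ$ is a leaf. Let $\Gamma$ be its holonomy group.

\step{Step 1: Choose a curve and a vector field.}
The inclusion of a dense Zariski open subset in a smooth connected variety is surjective on fundamental groups. Applying Theorem~\ref{lefschetz} to an affine open subset of $D^\circ$, we obtain a smooth connected curve $C\subset D^\circ$ with $\pi_1(C)\to\pi_1(D^\circ)$ surjective. This remains true when $C$ is shrunk.

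Fix $q\in C$. On a small affine neighbourhood $W$ of $q$ in $X$, choose \'etale coordinates $x=x_1,x_2,\dots,x_r,y$, vanishing at $q$, such that
\[
D\cap W=(y=0),\qquad C\cap W=(x_2=\dots=x_r=y=0).
\]
After shrinking $W$, the sheaf $T_\FF$ has a frame $\xi_i=\partial_{x_i}+g_i\partial_y$, $1\le i\le r$, with each $g_i$ divisible by $y$. Replace $C$ by $C\cap W$, and put $\xi:=\xi_1$. The field $\xi$ is tangent to $C$. We compute holonomy on the transversal $(x_1=\dots=x_r=0)$ at $q$, with coordinate $t=y$.

\step{Step 2: Expand the flow.}
Choose a model $\Spec A$ of $W$ over a finitely generated ring $R\subset\CC$. After enlarging and localising $R$, we may assume the following: $R$ is smooth over $\ZZ$; the point $q$ is defined over $R$; the functions $x_i,y\in A$ are \'etale coordinates over $R$; each $g_i$ lies in $yA$; and on every closed fibre the $\xi_i$ generate a sheaf stable under $p$-th powers.

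On a closed fibre of characteristic $p$, the derivation $\xi^p$ is a combination of the $\xi_i$ and annihilates every $x_i$. It is therefore zero. Thus each element of $\xi^p(A)$ vanishes at all closed points of the reduced finite type scheme $\Spec(A/pA)$. Hence $\xi^p(A)\subset pA$ for every prime $p$; this is trivial if $p$ is invertible in $R$. It follows that $\xi^m(A)\subset p^{\lfloor m/p\rfloor}A$ for every $p$. These ideals are pairwise comaximal, so
\begin{equation}\label{divisible}
\xi^m(y)\in\frac{m!}{d_m}\,A.
\end{equation}

By \'etaleness, Taylor expansion at $q$ maps $A$ into $R[[x_1,\dots,x_r,y]]$. The $y$-coordinate of the trajectory of $\xi$ starting at $(0,\dots,0,t)$ is, at time $x$,
\[
\varphi(x,t)=\sum_{m\ge0}(\xi^my)(0,\dots,0,t)\,\frac{x^m}{m!}
=:\sum_{k\ge1}\varphi_k(x)\,t^k.
\]
By \eqref{divisible}, every $\varphi_k$ lies in $\Lambda_1(R)$. Write $g_1(x,0,\dots,0,y)=\sum_{j\ge1}a_j(x)y^j$. Then $\partial_x\varphi=\sum_ja_j\varphi^j$ and $\varphi(0,t)=t$. Comparing coefficients of $t^k$ gives
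\begin{equation}\label{recursion}
\begin{aligned}
\varphi_1'/\varphi_1&=a_1,&\qquad\varphi_1(0)&=1,\\
(\varphi_k/\varphi_1)'&=E_k/\varphi_1,&\qquad\varphi_k(0)&=0\qquad(k\ge2),
\end{aligned}
\end{equation}
where $E_k$ is a polynomial with integer coefficients in $a_2,\dots,a_k$ and $\varphi_1,\dots,\varphi_{k-1}$.

\step{Step 3: Prove algebraicity at algebraic parameters.}
Let $S:=\operatorname{Hom}(R,\CC)$. This is a complex manifold, with a point $s_0$ given by the inclusion $R\subset\CC$. Call $s\in S$ \emph{algebraic} if $s(R)\subset\overline\QQ$. Algebraic points are dense in $S$, as one sees in \'etale coordinates defined over $\QQ$. A superscript $s$ will mean that $s$ is applied to the coefficients of a series.

Each $a_j^s$ is algebraic. Indeed, it is the expansion in the local coordinate $x$ of the regular function $\partial_y^jg_1/j!$ on the curve $(x_2=\dots=x_r=y=0)$ in the fibre over $s$.

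Let $s$ be algebraic, so that $s(R)\subset\OO_K[1/M]$ for some $K$ and $M$. We claim that every $\varphi_k^s$ is algebraic. For $k=1$ this follows from \eqref{recursion} and Proposition~\ref{criterion}(2). For $k\ge2$, the series $\varphi_k^s/\varphi_1^s$ lies in $\Lambda_1(\OO_K[1/M])$ and vanishes at $0$. Its derivative is algebraic by \eqref{recursion} and induction. Proposition~\ref{criterion}(1) now proves the claim.

\step{Step 4: Return to the holonomy.}
Every element of $\Gamma$ is $h_\gamma$ for some loop $\gamma$ in $C$ based at $q$. Fix $\gamma$. It is the trajectory of $\xi$ starting at $q$ as the complex time runs along the closed path $\delta:=x\circ\gamma$.

Regard $\xi$ as a vector field on the complex manifold $\operatorname{Hom}(A,\CC)$, which has local coordinates $(x_1,\dots,x_r,y,s)$. Solutions depend holomorphically on initial conditions. So for $(t,s)$ near $(0,s_0)$, the trajectory along $\delta$ starting at $(0,\dots,0,t,s)$ exists and ends at a point $(0,\dots,0,h_s(t),s)$, with $h_s(t)$ holomorphic in $(t,s)$. Each $h_s$ is an invertible germ fixing $0$, and $h_{s_0}=h_\gamma$.

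The coefficient of $t^k$ in the $m$-th iterate of $h_s$ is the value at $0$ of the continuation of $\varphi_k^s$ along $\delta$, traversed $m$ times. Let $s$ be algebraic. By Step~3, $\varphi_k^s$ satisfies an irreducible equation $\Phi(x,\varphi_k^s)=0$, and so do all its continuations. The coefficient is thus a root of the nonzero polynomial $\Phi(0,\cdot)$, and takes only finitely many values as $m$ varies. For algebraic $s$ near $s_0$, this has two consequences.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The multiplier $h_s'(0)$ is a root of unity, since it has finitely many distinct powers.
\item If $h_s'(0)=1$, then $h_s=\operatorname{id}$. Otherwise $h_s=t+ct^k+\cdots$ with $c\ne0$ and $k\ge2$, and the $m$-th iterate is $t+mct^k+\cdots$.
\end{enumerate}

By (a) and density, the holomorphic function $s\mapsto h_s'(0)$ has modulus one near $s_0$. By the open mapping theorem it is constant there, so $h_\gamma'(0)$ is a root of unity. If $h_\gamma'(0)=1$, then (b) gives $h_s=\operatorname{id}$ for a dense set of $s$ near $s_0$, and hence $h_\gamma=\operatorname{id}$.

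The homomorphism $h\mapsto h'(0)$ therefore embeds $\Gamma$ in the group of roots of unity. Since $\pi_1(C,q)$ is finitely generated, so is $\Gamma$. Hence $\Gamma$ is finite.
\end{proof}

\section{Application to compact leaves}

For completeness, we recall the deduction given in \cite{Liu26a}.

\begin{proof}[Proof of Corollary~\ref{compact}]
Chow's theorem makes a compact leaf $L$ a smooth invariant prime divisor, and it does not meet $\Sing(\FF)$. Its holonomy is finite by Theorem~\ref{thmA}, so all leaves near $L$ are compact by Reeb's local stability theorem. Thus $\FF$ has infinitely many invariant prime divisors. By Jouanolou's theorem \cite{Jou78}, a corank one foliation on a projective manifold with this property has a nonconstant rational first integral.
\end{proof}

\begin{thebibliography}{DvdP92}

\bibitem[And89]{And89}
Y.~Andr\'e, \emph{$G$-functions and geometry}, Aspects of Mathematics E13, Vieweg, 1989.

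\bibitem[And04]{And04}
Y.~Andr\'e, \emph{Sur la conjecture des $p$-courbures de Grothendieck--Katz et un probl\`eme de Dwork}, in: Geometric Aspects of Dwork Theory, de Gruyter, 2004, 55--112.

\bibitem[Bos01]{Bos01}
J.-B.~Bost, \emph{Algebraic leaves of algebraic foliations over number fields}, Publ. Math. IH\'ES \textbf{93} (2001), 161--221.

\bibitem[CC85]{CC85}
D.~V.~Chudnovsky and G.~V.~Chudnovsky, \emph{Applications of Pad\'e approximations to the Grothendieck conjecture on linear differential equations}, Lecture Notes in Math. 1135, Springer, 1985, 52--100.

\bibitem[CL02]{CL02}
A.~Chambert-Loir, \emph{Th\'eor\`emes d'alg\'ebricit\'e en g\'eom\'etrie diophantienne}, S\'eminaire Bourbaki, Exp.~886, Ast\'erisque \textbf{282} (2002), 175--209.

\bibitem[DvdP92]{DvdP92}
B.~Dwork and A.~J.~van der Poorten, \emph{The Eisenstein constant}, Duke Math. J. \textbf{65} (1992), 23--43.

\bibitem[EST99]{EST99}
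T.~Ekedahl, N.~I.~Shepherd-Barron and R.~Taylor, \emph{A conjecture on the existence of compact leaves of algebraic foliations}, preprint, 1999.

\bibitem[GM88]{GM88}
M.~Goresky and R.~MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem[H\"or90]{Hor90}
L.~H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.

\bibitem[Izu85]{Izu85}
S.~Izumi, \emph{A measure of integrity for local analytic algebras}, Publ. RIMS Kyoto Univ. \textbf{21} (1985), 719--735.

\bibitem[Jou78]{Jou78}
J.-P.~Jouanolou, \emph{Hypersurfaces solutions d'une \'equation de Pfaff analytique}, Math. Ann. \textbf{232} (1978), 239--245.

\bibitem[Kat82]{Kat82}
N.~M.~Katz, \emph{A conjecture in the arithmetic theory of differential equations}, Bull. Soc. Math. France \textbf{110} (1982), 203--239.

\bibitem[Liu26a]{Liu26a}
Y.~Liu, \emph{Holonomy and integrability of $p$-closed foliations}, arXiv:2608.26813, 2026.

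\bibitem[Liu26b]{Liu26b}
Y.~Liu, \emph{Algebraic integrability of $p$-closed corank one foliations}, arXiv:2611.39254, 2026.

\bibitem[Ser88]{Ser88}
J.-P.~Serre, \emph{Algebraic groups and class fields}, Graduate Texts in Mathematics 117, Springer, 1988.

\end{thebibliography}

\end{document}
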